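\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\K}{{\mathbb K}}
\newcommand{\CC}{{\mathfrak C}}
\newcommand{\dbl}{\rightrightarrows}
\newcommand{\parttitle}[1]{\par\vspace{8mm}\centerline{\large\bf #1}\nopagebreak}
\newcommand{\sect}[1]{\par\vspace{5mm}\noindent{\bf #1}\par\nopagebreak}
\newcommand{\num}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\centerline{\large\bf On the Hochschild model of a free loop space and its product.}

\vspace{5mm}
\noindent\rule{\textwidth}{0.2mm}

\vspace{2mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} {\small Let $X$ be a simply connected space of finite type over a field. A theorem of Ndombol and Thomas identifies the cohomology algebra of the free loop space of $X$ with the Hochschild homology of the cochains on $X$, equipped with the product that comes from their strongly homotopy commutative structure. We give a short proof, which also establishes the underlying linear isomorphism. The comparison map and its multiplicativity both follow from acyclic models applied to the prisms $\Delta^n\times\Delta^1$. An induction using skeleta shows that the map is a quasi-isomorphism.}

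\noindent\rule{\textwidth}{0.2mm}

\sect{Introduction.}

\vspace{2mm}
Fix a field $\K$. An augmented differential graded algebra $A$ has a reduced bar construction $BA$ and a normalized Hochschild complex $\CC_*A=(A\otimes BA,D)$, with homology $HH_*A$. The augmentation gives a projection $\rho:\CC_*A\to BA$. When $A$ is strongly homotopy commutative ($shc$) in the sense of Munkholm \cite{M}, both $HH_*A$ and $H^*BA$ carry products, recalled in I-\S2. This applies to the algebra $N^*X$ of normalized cochains on a pointed space. The main theorem of Ndombol and Thomas, \cite[theorem 2]{NT}, says that one obtains in this way the cohomology algebras of the free loop space $X^{S^1}$ and of the based loop space $\Omega X$.

Our proof begins by cutting the circle open. For two simplicial maps $\xi=(f,g:Y\dbl X)$, let $E(\xi)$ be the simplicial set of points $y$ of $Y$ together with a path from $f(y)$ to $g(y)$. Let $\CC(\xi)$ be the Hochschild complex of $N^*X$ with coefficients in the bimodule $N^*Y$. An $n$-simplex of $E(\xi)$ is just a morphism to $\xi$ from the diagram $\Delta^n\dbl\Delta^n\times\Delta^1$, and both terms of this diagram are contractible. So the method of acyclic models applies in its most elementary form. We prove:

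\vspace{3mm}
{\bf Theorem 1} {\it There is a natural chain map $\Theta_\xi:\CC(\xi)\to C^*E(\xi)$ with $\Theta_\xi(1)=1$ and with the following properties.

a) If $f$ and $g$ are pointed maps, then $H\Theta_\xi$ carries the $shc$-product to the cup product.

b) If $X$ is a simply connected Kan complex of finite type, then $H\Theta_\xi$ is bijective.}

\vspace{3mm}
Here {\it of finite type} means that every $H^i(X;\K)$ is finite dimensional. Nothing is assumed about $Y$. The cases $Y=X$ and $Y=*$ give the theorem of Ndombol and Thomas:

\vspace{3mm}
{\bf Theorem 2} {\it For simply connected pointed spaces $X$ of finite type there is a natural equivalence of cochain complexes $\CC_*N^*X\to C^*(X^{S^1})$ inducing an isomorphism of graded algebras
$$HH_*N^*X\cong H^*(X^{S^1};\K).$$
There is also a natural isomorphism of graded algebras $H^*BN^*X\cong H^*(\Omega X;\K)$. These isomorphisms turn $\rho_*$ into the map $j^*$ induced by the inclusion $j:\Omega X\to X^{S^1}$.}

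\vspace{3mm}
The finite type hypothesis is not written in \cite{NT}. It is inherited from the linear isomorphism of Jones \cite{J} used there (see \cite{U}), and the statement is false without it, over every field (example II-4.1).

The proof in \cite{NT} uses the cosimplicial model of $X^{S^1}$, the theorem of Jones and the Eilenberg--Moore theorem. A gap in Jones' argument was later filled by Ungheretti \cite{U} with the help of an $E_\infty$-operad. The idea of comparing the two products by acyclic models comes from \cite{NT}, but the models have to be changed (example II-4.2).

The closest predecessor of theorem 1 is due to Hess, Parent and Scott \cite[theorem 3.1]{HPS}. They show that the coHochschild complex twisted by $f$ and $g$ is a comultiplicative model of $E(\xi)$, by way of a twisted cartesian product and homological perturbation theory. The same spaces had been treated with differential forms by Chen \cite{Ch}. Other multiplicative models of $X^{S^1}$ were given by Menichi \cite{Me}, from the chains on $\Omega X$, and by Saneblidze \cite{Sa}, from a diagonal on a family of polytopes. One can also work with $E_\infty$-algebras, as in \cite{CT} or \cite[proposition 5.3]{AF}; the resulting product must then be compared with the $shc$-product. Our argument for b) is the classical comparison with the path fibration (\cite{A}, \cite{Z}), written in terms of a cohomology theory on spaces over a base, a point of view found in \cite{Sm}.

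None of these loop space theorems is used below. The proof needs no spectral sequence, cosimplicial convergence theorem, perturbation lemma or operad. Apart from the existence of the $shc$-structure, which enters the statement, it uses only textbook facts about Hochschild complexes and simplicial sets. Part I fixes the definitions, and the proof occupies II-\S2 and II-\S3.

\parttitle{Part I: Algebraic preliminaries.}

\vspace{3mm}
Complexes are $\mathbb Z$-graded $\K$-vector spaces with a differential of degree $+1$. Algebras are unital differential graded algebras. A {\it double arrow} in a category consists of two morphisms with a common source and a common target. A morphism of double arrows consists of a map of sources and a map of targets which commute with the first arrows and with the second arrows.

\sect{1. The Hochschild complex of a double arrow of algebras.}

\num{1.1} Let $\varphi,\psi:A\dbl A'$ be algebra maps, with $A\neq0$. Put $\bar A=A/\K1$, and let $s$ lower degrees by one. The normalized Hochschild complex of $A$ with coefficients in $A'$ is
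$$\CC(A,A')=\bigoplus_{k\geq0}A'\otimes(s\bar A)^{\otimes k}.$$
With $e_i=|b|+|a_1|+\dots+|a_i|-i$, its differential is
\begin{align*}
D\,b[a_1|\dots|a_k]={}&db[a_1|\dots|a_k]-\sum_{i=1}^k(-1)^{e_{i-1}}b[a_1|\dots|da_i|\dots|a_k]\\
&-(-1)^{e_0}b\varphi(a_1)[a_2|\dots|a_k]-\sum_{i=1}^{k-1}(-1)^{e_i}b[a_1|\dots|a_ia_{i+1}|\dots|a_k]\\
&+(-1)^{(|a_k|-1)e_{k-1}}\psi(a_k)b[a_1|\dots|a_{k-1}].
\end{align*}
It is a functor of the double arrow, and it contains $A'$ as the subcomplex of words of length $k=0$. For $\varphi=\psi=id$ it is $\CC_*A$. For $A'=\K$ and $\varphi=\psi$ an augmentation, it is $BA$. We need four standard properties.

\num{1.2 Lemma.} {\it a) A morphism of double arrows whose two components are quasi-isomorphisms induces a quasi-isomorphism of Hochschild complexes.

b) If $A$ is augmented and $H^*\bar A$ is of finite type and lies in degrees $\geq2$, then $H^*BA$ is of finite type.

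c) If $A'=A$ has an augmentation $\epsilon$, $\varphi=id$ and $\psi(a)=\epsilon(a)1$, then $H^*\CC(A,A')=\K\cdot1$.

d) For the algebra $A=\K^r$, placed in degree $0$, the inclusion $A\to\CC_*A$ is a quasi-isomorphism.}

\num{Proof.} The words of length $\leq k$, for $k=0,1,\dots$, form an exhaustive increasing filtration by subcomplexes. Its quotients are the tensor products of complexes $A'\otimes(s\bar A)^{\otimes k}$. The K\"unneth formula, the five lemma and passage to the union give a). The same filtration bounds $\dim H^nBA$ by the dimension of the degree $n$ part of $\bigoplus_k(sH^*\bar A)^{\otimes k}$, which gives b). The complex in c) is the acyclic bar construction. In d) the homology is ${\rm Tor}^{A\otimes A}(A,A)$, which reduces to $A$ because $A\otimes A$ is a product of fields. \qed

\sect{2. The $shc$-product.}

\num{2.1} For an augmented algebra $A$ put $RA=\Omega B(A\otimes A)$, where $\Omega$ is the cobar construction. The counit $\alpha:RA\to A\otimes A$ of the bar-cobar adjunction is a natural quasi-isomorphism of algebras. An $shc$-structure is an algebra map $RA\to\Omega BA$ subject to certain axioms \cite[4.1]{M}. Composing it with the counit $\Omega BA\to A$ gives an algebra map $m$, hence a diagram
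$$A\otimes A\xleftarrow{\ \alpha\ }RA\xrightarrow{\ m\ }A.$$
The first axiom says that $m$, composed with a chain section of $\alpha$, is the multiplication of $A$. Therefore
\begin{equation}\label{ax}
Hm\circ(H\alpha)^{-1}\ \mbox{ is the multiplication of }H^*A.
\end{equation}
The other axioms will not be used.

\num{2.2} Let $\varphi,\psi:A\dbl A'$ be maps of augmented algebras between $shc$-algebras, commuting strictly with $m$. There are natural chain maps
\begin{equation}\label{zig}
\CC(A,A')^{\otimes2}\xrightarrow{\ sh\ }\CC(A\otimes A,A'\otimes A')
\xleftarrow{\ \CC\alpha\ }\CC(RA,RA')\xrightarrow{\ \CC m\ }\CC(A,A').
\end{equation}
The first is the shuffle map \cite[4.2]{L}. It sends $b[a_1|\dots|a_k]\otimes b'[a'_1|\dots|a'_l]$ to the sum, with Koszul signs, of the words $(b\otimes b')[c_1|\dots|c_{k+l}]$ obtained by shuffling the $a_i\otimes1$ with the $1\otimes a'_j$. In particular it is the identity on $A'\otimes A'$. By 1.2-a, $\CC\alpha$ is a quasi-isomorphism. The {\it $shc$-product} on $H^*\CC(A,A')$ is
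$$H(\CC m)\circ H(\CC\alpha)^{-1}\circ H(sh).$$

For $\varphi=\psi=id$ this is the definition of the product of $HH_*A$ in \cite[I-4.1]{NT}. For $A'=\K$ it is the product of $H^*BA$ in \cite[I-3.3]{NT}. Indeed, that product is induced by $Bm\circ\beta\circ sh$, where the unit $\beta:B(A\otimes A)\to BRA$ of the adjunction is a section of $B\alpha$.

\parttitle{Part II: From double arrows to loop spaces.}

\sect{1. Double arrows of simplicial sets.}

\num{1.1} For a simplicial set $X$, let $C^*X$ be the algebra of cochains with values in $\K$, with the cup product and the differential $(dc)(\sigma)=\sum(-1)^ic(d_i\sigma)$. Let $N^*X$ be the subalgebra of normalized cochains. The cochains of a space are those of its singular complex.

From now on $\xi=(f,g:Y\dbl X)$ is a double arrow of simplicial sets with $X\neq\emptyset$. Applying I-1.1 to $f^*$ and $g^*$ gives a contravariant functor
$$\CC(\xi)=\CC(N^*X,N^*Y).$$
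We call $\xi$ {\it pointed} if $X$ and $Y$ have base points preserved by $f$ and $g$. The $shc$-structure on cochains used in \cite{NT} is defined for all pointed simplicial sets, and the maps induced by pointed simplicial maps commute strictly with it (\cite[4.7]{M}; see also \cite{GM}). So I-2.2 defines a product on $H^*\CC(\xi)$ for pointed $\xi$, natural for pointed morphisms.

\num{1.2} Let $P=(*\dbl*)$ be the final double arrow, and let
$$M_n=(\Delta^n\dbl\Delta^n\times\Delta^1)$$
be given by the two ends of the prism. The $M_n$ form a cosimplicial object, and we define
$$E(\xi)_n={\rm Hom}(M_n,\xi),\qquad\mbox{that is,}\qquad E(\xi)=Y\times_{X\times X}X^{\Delta^1}.$$
In particular $E(P)$ is a point.

Call a morphism of double arrows a {\it weak equivalence} if both of its components are. By I-1.2-a, $\CC$ takes weak equivalences to quasi-isomorphisms. If $X$ is a Kan complex, then $X^{\Delta^1}\to X\times X$ is a Kan fibration, so $E(\xi)$ is a homotopy pullback. Hence $E$ preserves weak equivalences between double arrows whose targets are Kan complexes \cite[chapters I and II]{GJ}.

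\sect{2. Acyclic models and the comparison map.}

\num{2.1} Let $F$ be a contravariant functor from double arrows to complexes. We say that $F$ is {\it acyclic} if $H^*F(P)$ is concentrated in degree $0$ and all the maps $F(P)\to F(M_n)$ are quasi-isomorphisms. The {\it initial value} of a natural chain map $\theta:F\to C^*E$ is the linear form
$$H^0\theta_P:H^0F(P)\to H^0(*)=\K.$$
The next lemma is a case of the theorem of Eilenberg and Mac Lane \cite{EM}. We include the proof because our complexes may be unbounded.

\num{2.2 Lemma.} {\it If $F$ is acyclic, every linear form $\lambda$ on $H^0F(P)$ is the initial value of a natural chain map $F\to C^*E$. Two natural chain maps with the same initial value are naturally homotopic.}

\num{Proof.} Let $V^n$ be the chain complex dual to $F(M_n)$, so that $V^n_i={\rm Hom}(F^i(M_n),\K)$ and $\partial z=z\circ d$. Its homology is ${\rm Hom}(H^0F(P),\K)$, in degree $0$. Every coface $V^{n-1}\to V^n$ induces the identity of this space, since $P$ is final. Let $\delta$ be the alternating sum of the cofaces. Then $\delta^2=0$ and $\partial\delta=\delta\partial$.

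By the Yoneda lemma, natural linear maps $\theta:F\to C^*E$ of degree $0$ correspond to sequences $z_n\in V^n_n$, $n\geq0$, through the formula
$$\theta(u)(\sigma)=z_n(\sigma^*u),\qquad u\in F^n(\xi),\quad\sigma:M_n\to\xi.$$
The map $\theta$ is a chain map exactly when $\partial z_0=0$ and $\partial z_n=\delta z_{n-1}$ for $n\geq1$. Its initial value is then the class of $z_0$.

Choose a cycle $z_0$ of class $\lambda$. The cycle $\delta z_0$ has class $\lambda-\lambda=0$, so $z_1$ exists. For $n\geq2$, the element $\delta z_{n-1}$ is a cycle of positive degree, so $z_n$ exists.

For uniqueness, take the difference of the two maps and so assume $\lambda=0$. Starting from $w_{-1}=0$, choose $w_n\in V^n_{n+1}$ with $\partial w_n=z_n-\delta w_{n-1}$. This is possible because the right hand side is, by induction, a cycle, which has class $0$ if $n=0$ and positive degree otherwise. Then $t(u)(\sigma)=w_n(\sigma^*u)$ defines a natural map of degree $-1$ with $\theta=td+dt$. \qed

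\num{2.3} We have $\CC(P)=\K$, and $M_n\to P$ is a weak equivalence, so $\CC$ is acyclic. We define
$$\Theta:\CC\to C^*E$$
to be a natural chain map with initial value $id_\K$. Naturality for $\xi\to P$ gives $\Theta_\xi(1)=1$.

\sect{3. Proof of theorems 1 and 2.}

\num{3.1 Proposition.} {\it If $\xi$ is pointed, then $H\Theta_\xi$ is multiplicative.}

\num{Proof.} For an arbitrary $\xi$, let $\xi_+$ be the pointed double arrow obtained by adding a disjoint base point to $X$ and to $Y$, and let $i:\xi\to\xi_+$ be the inclusion. Diagram (\ref{zig}) for $\xi_+$ is a diagram of functors of $\xi$,
$$F_1\xrightarrow{\ sh\ }F_2\xleftarrow{\ \CC\alpha\ }F_3\xrightarrow{\ \CC m\ }F_4,\qquad F_4(\xi)=\CC(\xi_+),\quad F_1=F_4\otimes F_4.$$
All four take weak equivalences to quasi-isomorphisms, by I-1.2-a. Put $L=N^*(*_+)=\K^2$. The words of length $0$ give a commutative diagram
$$
\begin{array}{ccccccc}
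L\otimes L&=&L\otimes L&\xleftarrow{\ \alpha\ }&RL&\xrightarrow{\ m\ }&L\\
\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\
F_1(P)&\longrightarrow&F_2(P)&\longleftarrow&F_3(P)&\longrightarrow&F_4(P).
\end{array}
$$
The first, second and fourth vertical maps are quasi-isomorphisms by I-1.2-d. So is the third, because $\alpha$ and $\CC\alpha$ are. Hence the four functors are acyclic, and initial values can be read on the top row.

The initial value of $\Theta^+=\Theta\circ\CC(i):F_4\to C^*E$ is the algebra map $e=i^*:L\to\K$. By lemma 2.2 there is a natural chain map $\theta:F_2\to C^*E$ with initial value $e\otimes e$. The same lemma gives homotopies
$$\theta\circ sh\simeq\cup\circ(\Theta^+\otimes\Theta^+),\qquad\qquad\theta\circ\CC\alpha\simeq\Theta^+\circ\CC m.$$
Indeed, the first two maps both have initial value $e\otimes e$. The last two have initial values $(e\otimes e)\circ H\alpha$ and $e\circ Hm$, which agree by (\ref{ax}). Consequently
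$$H\Theta^+\circ H(\CC m)\circ H(\CC\alpha)^{-1}\circ H(sh)=H\theta\circ H(sh)=\cup\circ(H\Theta^+\otimes H\Theta^+),$$
which says that $H\Theta^+$ is multiplicative.

Now let $\xi$ be pointed. Sending the added points to the base points gives a pointed morphism $r:\xi_+\to\xi$ with $r\circ i=id$. Thus $H\CC(r)$ is multiplicative, and $\Theta_\xi=\Theta^+_\xi\circ\CC(r)$. \qed

\num{3.2} We turn to part b) of theorem 1. A simply connected Kan complex $X$ has a deformation retract which is a Kan complex with one vertex and no non-degenerate edge, for instance a minimal subcomplex \cite[\S9]{Ma}. Composing $f$ and $g$ with the retraction gives a weak equivalence of double arrows. By 1.2 we may therefore assume that the $1$-skeleton of $X$ is a point. Put $A=N^*X$. Then $\bar A=A^{\geq2}$, the complex $BA$ lies in degrees $\geq0$, and $H^*BA$ is of finite type by I-1.2-b.

Keep $X$ fixed. A double arrow with target $X$ is a simplicial set $Y$ over $X\times X$, and we write $EY$ for $E(\xi)$. For a simplicial subset $Z\subset Y$, naturality shows that $\Theta$ restricts to a chain map
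\begin{equation}\label{rel}
(N^*(Y,Z)\otimes BA,D)\longrightarrow C^*(EY,EZ).
\end{equation}
Let $h^*(Y,Z)$ be the cohomology of its mapping cone. We grade the cone so that its degree $i$ part is the sum of the source in degree $i$ and the target in degree $i-1$. Put $h^*(Y)=h^*(Y,\emptyset)$. These groups vanish in negative degrees, and every triple $Z'\subset Z\subset Y$ has the usual long exact sequence. We must show that $h^*(Y)=0$.

Write $Y^p$ for the $p$-skeleton of $Y$, with $Y^{-1}=\emptyset$. A point maps to $X\times X$ in only one way, so $h^*(*)$ is unambiguous.

\num{3.3 Lemma.} {\it a) $h^i(Y,Y^p)=0$ for $i\leq p$.

b) $h^i(Y^p,Y^{p-1})$ is isomorphic to a product of copies of $h^{i-p}(*)$.}

\num{Proof.} For $Z=Y^p$ both sides of (\ref{rel}) vanish in degrees $\leq p$. This proves a).

For b), suppose first that $Y$ is obtained from $Z$ by attaching a set $S$ of $p$-simplices along their boundaries. We claim that the characteristic maps induce an isomorphism
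\begin{equation}\label{exc}
h^*(Y,Z)\cong\prod_{S}h^*(\Delta^p,\partial\Delta^p),
\end{equation}
where each $\Delta^p$ lies over $X\times X$ through its characteristic map. The set of simplices of $EY$ outside $EZ$ is the disjoint union, over $S$, of the sets of simplices of $E\Delta^p$ outside $E\partial\Delta^p$. So on the target of (\ref{rel}) the map to the product is an isomorphism. On the source, $N^*(Y,Z)=\K^S$ is concentrated in degree $p$, so $A^{\geq2}$ acts on it by zero on both sides. Up to a shift of degrees, the map to the product is therefore the canonical map of complexes $\K^S\otimes BA\to(BA)^S$. It is a quasi-isomorphism because $H^*BA$ is of finite type. This proves (\ref{exc}).

Now let $p\geq1$, let $\Delta^p$ lie over $X\times X$ in any way, and let $\Lambda\subset\partial\Delta^p$ be a horn. By 1.2, $h^*(\Delta^p,\Lambda)=0$. The exact sequence of the triple, followed by (\ref{exc}) for the missing face, gives
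$$h^i(\Delta^p,\partial\Delta^p)\cong h^{i-1}(\partial\Delta^p,\Lambda)\cong h^{i-1}(\Delta^{p-1},\partial\Delta^{p-1}).$$
By induction $h^i(\Delta^p,\partial\Delta^p)\cong h^{i-p}(*)$, and b) follows from (\ref{exc}). \qed

\num{3.4 End of the proof of theorem 1.} First take $Y=X$, with $f=id$ and $g$ constant. Then $EY$ is the based path space, which is contractible, and $H^*\CC(\xi)=\K\cdot1$ by I-1.2-c. Since $\Theta(1)=1$, we have $h^*(X)=0$ for this choice of $f$ and $g$.

We deduce that $h^q(*)=0$ by induction on $q\geq0$. Assume that $h^i(*)=0$ for all $i<q$. Lemma 3.3 gives
$$h^{q+1}(X^p,X^{p-1})=0\quad\mbox{for all }p\geq2,\qquad\qquad h^{q+1}(X,X^{q+1})=0.$$
By the exact sequences of triples, $h^{q+1}(X,X^1)=0$. But $X^1=*$, so both ends of the exact sequence
$$h^q(X)\longrightarrow h^q(*)\longrightarrow h^{q+1}(X,*)$$
vanish. Hence $h^q(*)=0$.

Finally let $Y$, $f$ and $g$ be arbitrary. Lemma 3.3 now gives $h^i(Y^p,Y^{p-1})=0$ for all $p$, and $h^i(Y,Y^i)=0$. Hence $h^i(Y)=0$ for every $i$. This is part b) of theorem 1, and part a) is proposition 3.1. \qed

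\num{3.5 Proof of theorem 2.} Let $X$ be a pointed space. Its singular complex $SX$ is a Kan complex. Consider the morphism of pointed double arrows
$$\xi'=(*\dbl SX)\longrightarrow\xi=(id,id:SX\dbl SX).$$
Applying $\CC$ to it gives $\rho:\CC_*N^*X\to BN^*X$. An $n$-simplex of $E(\xi)$ is a continuous map $|\Delta^n|\times[0,1]\to X$ whose two ends agree, that is, a singular $n$-simplex of $X^{S^1}$. It lies in $E(\xi')$ when both ends are constant at the base point. So applying $E$ gives the map of singular complexes induced by $j:\Omega X\to X^{S^1}$. By the naturality of $\Theta$, the square
$$
\begin{array}{ccc}
\CC_*N^*X&\xrightarrow{\ \Theta_\xi\ }&C^*(X^{S^1})\\[1mm]
{\scriptstyle\rho}\big\downarrow&&\big\downarrow{\scriptstyle j^*}\\[1mm]
BN^*X&\xrightarrow{\ \Theta_{\xi'}\ }&C^*(\Omega X)
\end{array}
$$
commutes and is natural in $X$. By theorem 1 and I-2.2, its horizontal maps preserve units and carry the products of \cite{NT} to the cup products in cohomology. If $X$ is simply connected and of finite type, they are quasi-isomorphisms. They are then chain homotopy equivalences, since $\K$ is a field. \qed

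\num{3.6 Remark.} For such $X$ it follows that the $shc$-product on $HH_*N^*X$ is unital, associative and graded commutative. Thus the proof does not depend on \cite[theorem 1]{NT}, which asserts these properties for abstract $shc$-algebras. Moreover, $\Theta$ was chosen without reference to $m$. So all natural $shc$-structures on the cochains of pointed simplicial sets give the same product on $HH_*N^*X$.

\sect{4. Examples.}

\num{4.1 An infinite wedge of spheres.} Without the finite type hypothesis there is no natural isomorphism $HH_*N^*X\cong H^*(X^{S^1};\K)$, even of graded vector spaces.

Let $W$ be the wedge of countably many copies of $\Delta^3/\partial\Delta^3$, and let $W_n$ be the wedge of the first $n$. By compactness, each singular simplex of $|W|^{S^1}$ lies in some $|W_n|^{S^1}$. Hence
$$H^4(|W|^{S^1};\K)\cong\varprojlim H^4(|W_n|^{S^1};\K).$$
By I-1.2-a, a natural isomorphism would therefore make the map
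\begin{equation}\label{lim}
H^4\CC_*N^*W\longrightarrow\varprojlim H^4\CC_*N^*W_n
\end{equation}
bijective. Now $N^*W=\K\oplus V$, with $V=\K^{\mathbb N}$ in degree $3$. In $\CC_*N^*W$ the degree $3$ part is $V$, on which $D=0$. The degree $4$ part is $V\otimes V$, on which $D(1[v|w])=w[v]-v[w]$. So the source of (\ref{lim}) consists of the symmetric tensors in $V\otimes V$. The same computation for $W_n$ identifies the target with the space of all symmetric ${\mathbb N}\times{\mathbb N}$ matrices. An element of $V\otimes V$ gives a matrix of finite rank, so the identity matrix is not in the image of (\ref{lim}).

\num{4.2 The sphere $S^3$.} This example explains the passage to double arrows. Suppose that the functor $X\mapsto C^*(X^{S^1})$ were corepresentable on a family of contractible spaces, as stated in \cite[II-3.9]{NT}. It is also acyclic on such spaces. By the acyclic model theorem, each of its natural unit-preserving endomorphisms would then induce the identity in cohomology. Consider the endomorphism obtained by replacing a loop with the constant loop at its origin. In cohomology it factors through $H^*(X;\K)$. For $X=S^3$ it is therefore zero in degree $2$, whereas $X^{S^1}\cong S^3\times\Omega S^3$ has $H^2\cong\K$. So contractible spaces cannot serve as models. The double arrows $M_n$ can, because the two ends of the universal path are kept apart.

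\begin{thebibliography}{HPS}
\small

\bibitem[A]{A} J.F. Adams, {\it On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem[AF]{AF} D. Ayala and J. Francis, {\it Factorization homology of topological manifolds}, J. Topol. 8 (2015), 1045--1084.

\bibitem[CT]{CT} D. Chataur and J.-C. Thomas, {\it Operadic Hochschild chain complex and free loop spaces}, preprint.

\bibitem[Ch]{Ch} K.T. Chen, {\it Pullback de Rham cohomology of the free path fibration}, Trans. Amer. Math. Soc. 242 (1978), 307--318; erratum, 250 (1979), 398.

\bibitem[EM]{EM} S. Eilenberg and S. Mac Lane, {\it Acyclic models}, Amer. J. Math. 75 (1953), 189--199.

\bibitem[GJ]{GJ} P.G. Goerss and J.F. Jardine, {\it Simplicial homotopy theory}, Birkh\"auser, 1999.

\bibitem[GM]{GM} V.K.A.M. Gugenheim and H.J. Munkholm, {\it On the extended functoriality of Tor and Cotor}, J. Pure Appl. Algebra 4 (1974), 9--29.

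\bibitem[HPS]{HPS} K. Hess, P.-E. Parent and J. Scott, {\it CoHochschild homology of chain coalgebras}, J. Pure Appl. Algebra 213 (2009), 536--556; arXiv:0711.1023.

\bibitem[J]{J} J.D.S. Jones, {\it Cyclic homology and equivariant homology}, Invent. Math. 87 (1987), 403--423.

\bibitem[L]{L} J.-L. Loday, {\it Cyclic homology}, Springer, 1992.

\bibitem[Ma]{Ma} J.P. May, {\it Simplicial objects in algebraic topology}, Van Nostrand, 1967.

\bibitem[Me]{Me} L. Menichi, {\it The cohomology ring of free loop spaces}, Homology Homotopy Appl. 3 (2001), 193--224.

\bibitem[M]{M} H.J. Munkholm, {\it The Eilenberg--Moore spectral sequence and strongly homotopy multiplicative maps}, J. Pure Appl. Algebra 5 (1974), 1--50.

\bibitem[NT]{NT} Bitjong Ndombol and J.-C. Thomas, {\it On the cohomology algebra of free loop spaces}, Topology 41 (2002), 85--106. References are to the version arXiv:math/0109145.

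\bibitem[Sa]{Sa} S. Saneblidze, {\it The bitwisted Cartesian model for the free loop fibration}, Topology Appl. 156 (2009), 897--910; arXiv:0707.0614.

\bibitem[Sm]{Sm} L. Smith, {\it Lectures on the Eilenberg--Moore spectral sequence}, Lecture Notes in Math. 134, Springer, 1970.

\bibitem[U]{U} M. Ungheretti, {\it Free loop space and the cyclic bar construction}, Bull. Lond. Math. Soc. 49 (2017), 95--101; arXiv:1602.09035.

\bibitem[Z]{Z} E.C. Zeeman, {\it A proof of the comparison theorem for spectral sequences}, Proc. Cambridge Philos. Soc. 53 (1957), 57--62.

\end{thebibliography}

\end{document}
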